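\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{Blind}{Blind-Set Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}

\title{Reputation Effects on Observation Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} A patient seller faces a sequence of consumers, each of whom sees noisy signals of his actions at an arbitrary, possibly random, set of past dates. For every such network, I determine the share of consumers that he is sure to convince by building a reputation for a pure action. He secures his commitment payoff in all games with identifying signals \textit{if and only if} he cannot cheat a nonvanishing share of consumers without their sampling a date at which he cheated. On a deterministic network, this means that there are no large independent sets. For mixed actions, the reputation bound holds uniformly across games if and only if a stronger condition holds, in which antichains take the place of independent sets.

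\section{Introduction}

A seller who keeps behaving like an honest one is eventually treated like one. Fudenberg and Levine (1989, 1992) made this a theorem: against a sequence of short-run opponents, a patient player obtains in every Nash equilibrium at least approximately what he would get from a public commitment. Their proofs, and the entropy proof of Gossner (2011), follow a single belief as it is revised over time. This is possible because each consumer inherits the whole record that earlier consumers saw.

Where information travels by word of mouth, there is no single belief. One consumer hears about some past transactions and the next hears about others, so a surprise to one may teach the other nothing. \textit{Who needs to observe whom for reputation effects to operate?} Acemoglu, Dahleh, Lobel and Ozdaglar (2011) answer the analogous question for social learning with unbounded private beliefs. For reputations, as far as I know, the question has remained open, with answers only for special networks.

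The amount that consumers observe turns out to be a poor guide. If each consumer sees the outcomes from $1,3,5,7,\dots$ periods ago, she sees half of the history, and yet reputation effects can fail completely. If she sees only those from $1,4,9,16,\dots$ periods ago, the seller secures his pure commitment payoff, even when outcomes are very noisy.

This paper answers the question for arbitrary networks. Call a consumer \textit{blind} to a set of dates $S$ if she trades at a date in $S$ and samples no date in $S$. A seller who shirks exactly on $S$ cheats her without leaving a trace in her sample. Let $\kappa$ be the largest discounted share of consumers who are blind to at least one of a bounded number of sets, in the patient limit. This number depends on the network alone.

Theorem \ref{T1} shows that a patient seller who imitates a pure commitment type convinces all but a share $\kappa$ of the consumers. This holds in every finite game, under every prior, and under every signal structure that identifies the commitment action. Theorem \ref{T2} shows that $\kappa$ cannot be lowered on any network. It uses the product choice game
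\begin{center}
\begin{tabular}{|c|c|c|}
\hline
seller $\backslash$ consumer & \textbf{T}rust & \textbf{O}pt out\\ \hline
\textbf{H}igh effort & $1,\ 1-x$ & $-c,\ 0$\\ \hline
\textbf{L}ow effort & $1+g,\ -x$ & $0,\ 0$\\ \hline
\end{tabular}
\quad with $c,g>0$ and $x\in(0,1)$.
\end{center}
For suitable parameters, and along a sequence of discount factors tending to one, \textit{every} equilibrium gives the seller approximately $1-\kappa$.

I borrow the starting point from Pei (2022), who studies consumers who see a summary of the last $K$ actions. Instead of following their beliefs, he counts the periods in which the strategic seller shirks in front of a consumer whose record is clean. The commitment type produces clean records at every date. Hence, if such periods are rare, Bayes rule forces the consumers to trust a clean record. Pei's no-back-loop lemma bounds the count using the seller's incentives in supermodular games. I bound it using the network, which requires no assumption on payoffs.

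The main obstacle is noise. With noisy signals no record is clean, and a consumer may sample a great many dates at which the seller shirked without noticing. So the shirking dates need not be a set to which anyone is blind. My \textit{blind-set lemma} recovers such a set. It runs the equilibrium twice independently, takes the dates at which the seller shirks in both runs, and thins them at random. Shirking that goes unnoticed must be spread so diffusely over a consumer's sample that the two runs overlap there only a bounded number of times on average.

Mixed commitment actions call for a larger index $\lambda$, which counts the consumers whose own transaction completes a pattern of dates that their sample lacks. Theorem \ref{T3} shows that the seller convinces all but a share $\lambda$ of the consumers, uniformly across games, and Theorem \ref{T4} shows that no uniform bound does better. Unlike $\kappa$, the index $\lambda$ can rise when consumers observe more. The games in Theorem \ref{T4} grow with the seller's patience. For deterministic networks I also give one fixed game with a continuum of actions. I do not determine the best bound for mixed actions when a finite game is held fixed.

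\paragraph{Related Literature:} Complete records have $\kappa=\lambda=0$, so my results contain the limiting lower bounds of Fudenberg and Levine (1989, 1992) and Gossner (2011) for the stage games considered here. The proof of Theorem \ref{T3} combines Gossner's use of relative entropy with the counting argument.

The closest papers study particular forms of limited observation. In Liu (2011), consumers pay to see recent actions. Liu and Skrzypacz (2014) obtain a reputation bound for stationary equilibria of a class of submodular games in which a long block of recent actions is perfectly observed. Pei (2022) allows blocks of any length in supermodular games, with at most a small amount of noise. Pei (2020) constructs low-payoff equilibria when consumers see a bounded, possibly random, sample of the seller's actions together with their predecessors' choices. Fudenberg, Gao and Pei (2020) allow bounded samples on top of a complete record of whether the seller kept his word. None of these papers gives a condition on general networks. Ahn and Suominen (2001) and Fainmesser and Goldberg (2018) study word of mouth among buyers, and ask whether \textit{some} equilibrium sustains high quality.

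Three tools come from outside economics. Lemma \ref{LA} is a martingale version of the level-one inequality (Talagrand 1996; O'Donnell 2014). Random thinning is a standard way to find independent sets (Alon and Spencer 2016). The equilibria for mixed actions use parity checks in the manner of the secret-sharing scheme of Ito, Saito and Nishizeki (1987).

\section{Baseline Model}\label{model}

At each date $t\in\N=\{0,1,\dots\}$, a long-run player 1 (he) meets a new short-run player $2_t$ (she). They simultaneously choose $a_t\in A$ and $b_t\in B$ and receive $u_1(a_t,b_t)$ and $u_2(a_t,b_t)$. A signal $y_t\in Y$ is then drawn from $\rho(a_t)\in\Delta(Y)$. The sets $A$, $B$ and $Y$ are finite, $|A|\geq 2$, and I extend $u_1$, $u_2$ and $\rho$ linearly to mixed actions.

Player 1 privately knows his type, which is drawn from a finite set. The \textit{strategic type} maximizes the expectation of $\sum_t(1-\delta)\delta^tu_1(a_t,b_t)$, and ``player 1's payoff'' refers to this type. Every other type is a \textit{commitment type}, who draws his actions independently from a fixed distribution. All types have positive probability. I single out one commitment type, who plays $\alpha^*\in\Delta(A)$ and has probability $\pi\in(0,1)$.

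An \textit{observation network} is a sequence of random sets $N_t\subset\{0,\dots,t-1\}$ whose distributions are commonly known and do not depend on $\delta$. The sample $N_t$ is drawn independently of the type and of everything before date $t$. Player $2_t$ observes $t$, $N_t$ and $y_{N_t}$, where $y_N\equiv(y_s)_{s\in N}$. Player 1 observes $(a_s,b_s,y_s)_{s<t}$ but not $N_t$. The network is \textit{deterministic} if every $N_t$ is.

The solution concept is Nash equilibrium. One exists, since each date has finitely many histories and payoffs are discounted (Fudenberg and Levine 1983). Let
\[
v(\alpha)\equiv\min_{b\in\mathrm{BR}_2(\alpha)}u_1(\alpha,b)
\qquad\text{and}\qquad
\underline v(\alpha)\equiv\min_{b\in B}u_1(\alpha,b).
\]
The first is player 1's \textit{commitment payoff} from $\alpha$. The second is the least he can get from playing $\alpha$ against a consumer he has not convinced.

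Let $\tau$ be a random date, independent of everything else, with $\Pr(\tau=t)=(1-\delta)\delta^t$. Discounted averages are then expectations over $\tau$. I call $\Pr(\tau\in S)$ the \textit{weight} of $S\subset\N$.

\subsection{Two Indices of a Network}

Consider a pair $(t,N)$ with $N\subset\{0,\dots,t-1\}$. It is \textit{blind} to $S\subset\N$ if $t\in S$ and $N\cap S=\emptyset$. A family $\F$ of finite subsets of $\N$ is \textit{increasing} if it contains every finite superset of each of its members. The pair is \textit{pivotal} for $\F$ if $N\notin\F$ and $N\cup\{t\}\in\F$. For $k\geq1$, let
\begin{align}
\kappa_k(\delta)&\equiv\sup_{S_1,\dots,S_k\subset\N}\Pr\big((\tau,N_\tau)\text{ is blind to some }S_i\big),\\
\lambda_k(\delta)&\equiv\sup_{\F_1,\dots,\F_k\text{ increasing}}\Pr\big((\tau,N_\tau)\text{ is pivotal for some }\F_i\big).
\end{align}
Both are nondecreasing in $k$. The two indices are
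\[
\kappa\equiv\lim_{k\to\infty}\limsup_{\delta\to1}\kappa_k(\delta)
\qquad\text{and}\qquad
\lambda\equiv\lim_{k\to\infty}\limsup_{\delta\to1}\lambda_k(\delta).
\]
Being blind to $S$ is the same as being pivotal for the family of sets that meet $S$, so $\kappa\leq\lambda$. Since $\kappa_1\leq\kappa_k\leq k\kappa_1$, we have $\kappa=0$ if and only if $\kappa_1(\delta)\to0$, and likewise for $\lambda$.

On a deterministic network, both indices are familiar objects. Call $S$ \textit{independent} if $s\notin N_t$ for all $s,t\in S$. The dates that are blind to a given set form an independent set, and all dates in an independent set are blind to it. So $\kappa_k(\delta)$ is the largest weight of a union of $k$ independent sets.

Next, write $s\prec t$ if $N_s\cup\{s\}\subset N_t$, that is, if player $2_t$ knows both what player $2_s$ saw and how her transaction turned out. An \textit{antichain} is a set with no two elements related by $\prec$. The dates that are pivotal for a given family form an antichain. All dates in an antichain $S$ are pivotal for the increasing family generated by the sets $N_s\cup\{s\}$, $s\in S$. So $\lambda_k(\delta)$ is the largest weight of a union of $k$ antichains. Under complete records, $\kappa_1(\delta)=\lambda_1(\delta)=1-\delta$.

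\section{Results}

Section \ref{pure} treats pure commitment actions and Section \ref{mixed} treats mixed ones. Given an equilibrium, let $R$ be the distribution of play, averaged over types. Let $P$ be the distribution of play when player 1 always plays $\alpha^*$. Then
\begin{equation}\label{dom}
R\geq\pi P,
\end{equation}
and under $P$ the signals are i.i.d.\ with distribution $\rho(\alpha^*)$. The sample $N_t$ is independent of $a_t$ and of past signals. So when player $2_t$ observes $N_t=N$ and $y_N$ on the equilibrium path, she best replies to $R(a_t\in\cdot\mid y_N)$. By (\ref{dom}), everything that she observes with positive probability under $P$ is on the path.

\subsection{Reputations for Pure Actions}\label{pure}

Suppose that $\alpha^*$ is a pure action $a^*$. I require that the signals distinguish it from any mixture of other actions.

\begin{Assumption}\label{A1}
$\rho(a^*)$ is not in the convex hull of $\{\rho(a):a\neq a^*\}$.
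\end{Assumption}

\begin{Theorem}\label{T1}
Suppose Assumption \ref{A1} holds. For every $\varepsilon\in(0,1)$, there exists $k$, independent of the network and of $\delta$, such that player 1's payoff in every Nash equilibrium is at least
\begin{equation}\label{bound1}
v(a^*)-\big(\kappa_k(\delta)+\varepsilon\big)\big(v(a^*)-\underline v(a^*)\big).
\end{equation}
\end{Theorem}

Letting $\delta\to1$ and then $\varepsilon\to0$, the limit inferior of player 1's lowest equilibrium payoff is at least
\begin{equation}\label{limit1}
(1-\kappa)\,v(a^*)+\kappa\,\underline v(a^*).
\end{equation}
The prior and the noise affect how patient he needs to be, but they do not appear in (\ref{limit1}). The next theorem shows that $\kappa$ is the exact constant.

\begin{Theorem}\label{T2}
For every $k\geq1$, $\varepsilon\in(0,1)$ and $c\in(0,1]$, there exist $g>0$ and $x\in(0,1)$ such that the product choice game has the following property. For every network, $\delta$ and $\rho$, and every prior under which the strategic type has probability at least $1/2$, player 1's payoff in every Nash equilibrium is at most $1-\kappa_k(\delta)+\varepsilon$.
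\end{Theorem}

In this game, $v(H)=1$ and $\underline v(H)=-c$. Given $0\leq\kappa'<\kappa$, choose $k$, $\varepsilon$ and $c$ such that
\[
1-\limsup_{\delta\to1}\kappa_k(\delta)+\varepsilon<(1-\kappa')-\kappa'c.
\]
Along a sequence $\delta\to1$, all equilibrium payoffs then stay bounded away from, and below, expression (\ref{limit1}) with $\kappa'$ in place of $\kappa$. Taking $\kappa'=0$ answers the question posed in the introduction.

\begin{Corollary}\label{C1}
Fix a network. The limit inferior, as $\delta\to1$, of player 1's lowest equilibrium payoff is at least $v(a^*)$ in every game that satisfies Assumption \ref{A1} and under every prior if and only if $\kappa_1(\delta)\to0$.
\end{Corollary}

The proof of Theorem \ref{T2} is in Appendix \ref{B1}. The seller can always shirk on a set $S$ and otherwise behave as in equilibrium, and consumers who are blind to $S$ cannot react. When $g$ is large, they must therefore rarely trust him.

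On deterministic networks, necessity in Corollary \ref{C1} does not need extreme payoffs. Consider the stag hunt in which $H$ and $T$ each pay $1$ when played together and $-1$ otherwise, while $L$ and $O$ pay $0$. Let the only commitment type play $H$, let $\pi\leq1/2$, and let $S$ be independent. It is an equilibrium for the strategic type and the consumers to play $(L,O)$ on $S$ and $(H,T)$ elsewhere, regardless of history, since consumers in $S$ learn nothing about the type. The seller loses exactly the weight of $S$.

I now turn to the proof of Theorem \ref{T1}. Since $B$ is finite, there exists $\eta\in(0,1]$ such that every best reply to any $\alpha$ with $\alpha(a^*)>1-\eta$ is a best reply to $a^*$. By Assumption \ref{A1} and the separating hyperplane theorem, there exists $f:Y\to\mathbb R$ whose mean $\bar f(a)$ under $\rho(a)$ satisfies
\begin{equation}\label{score}
\bar f(a^*)=0\qquad\text{and}\qquad\bar f(a)\geq1\ \text{ for every }a\neq a^*.
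\end{equation}
Let $\ell\equiv\max f-\min f$. Fix an equilibrium, and define the \textit{probability of doubt} at $(t,N)$ by
\[
d(t,N)\equiv P\big\{y_N:\ R(a_t\neq a^*\mid y_N)\geq\eta\big\}.
\]

\begin{Blind}
For every equilibrium and every $\theta>0$, there exists a random set $S\subset\N$ such that, for all $t$ and all $N\subset\{0,\dots,t-1\}$,
\[
\Pr\big((t,N)\text{ is blind to }S\big)\ \geq\ \frac{\theta}{\theta+2\ell^2}\,\big(\pi\eta\,d(t,N)\big)^{2+\theta}.
\]
\end{Blind}

What matters is that one random set serves all consumers, and that the bound does not deteriorate as $N$ grows. The full proof is in Appendix \ref{AppA}.

\begin{proof}[Proof Sketch:]
If player $2_t$ doubts, then with substantial probability player 1 shirks at $t$ while her sample looks as if the commitment type had generated it. Let $p_s$ be the probability, conditional on this event, that he also shirked at $s\in N$. Shirking at $s$ raises the mean of $f(y_s)$. But conditioning on an event of substantial probability can shift the means of a sequence of noise terms only by a vector of bounded Euclidean length. So $\sum_sp_s^2$ is bounded, although $\sum_sp_s$ need not be. Given that the event occurs in two independent runs of the equilibrium, $\sum_sp_s^2$ is the expected number of dates in $N$ at which he shirks in both. Random thinning removes all these dates and keeps $t$ with probability bounded away from zero.
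\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}:]
By playing $a^*$ at every date, player 1 obtains at least
\begin{equation}\label{mimic}
v(a^*)-\E[d(\tau,N_\tau)]\big(v(a^*)-\underline v(a^*)\big).
\end{equation}
Let $\beta\equiv(\pi\eta\varepsilon/2)^3/(1+2\ell^2)$, and choose $k$ such that $(1-\beta)^k\leq\varepsilon/2$. Independently of $(\tau,N_\tau)$, draw independent copies $S_1,\dots,S_k$ of the set in the blind-set lemma with $\theta=1$. Every pair with $d(t,N)\geq\varepsilon/2$ is blind to some $S_i$ with probability at least $1-\varepsilon/2$. For each realization of these sets, $(\tau,N_\tau)$ is blind to one of them with probability at most $\kappa_k(\delta)$. Averaging over the realizations gives
\[
(1-\varepsilon/2)\Pr\big(d(\tau,N_\tau)\geq\varepsilon/2\big)\leq\kappa_k(\delta).
\]
Hence $\E[d(\tau,N_\tau)]\leq\varepsilon/2+\Pr(d(\tau,N_\tau)\geq\varepsilon/2)\leq\kappa_k(\delta)+\varepsilon$.
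\end{proof}

A different choice of $\theta$ gives an explicit rate, which I also derive in Appendix \ref{AppA}.

\begin{Corollary}\label{C2}
The factor $\kappa_k(\delta)+\varepsilon$ in (\ref{bound1}) can be replaced by
\[
\frac1{\pi\eta}\sqrt{e\,\kappa_1(\delta)\Big(1+\ell^2\log\frac1{\kappa_1(\delta)}\Big)}.
\]
\end{Corollary}

\subsection{Reputations for Mixed Actions}\label{mixed}

When $\alpha^*$ is mixed, the strategic type can depart from it without changing the distribution of his action at any single date. He can instead correlate his actions across dates. Such a pattern is visible only to a consumer who samples all the dates involved, and this is why increasing families enter.

Let $\|\cdot\|$ denote total variation distance, and let
\[
v_\varepsilon(\alpha^*)\equiv\min\big\{u_1(\alpha^*,b):\ b\in\mathrm{BR}_2(\alpha)\text{ for some }\alpha\text{ with }\|\rho(\alpha)-\rho(\alpha^*)\|\leq\varepsilon\big\}.
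\]

\begin{Theorem}\label{T3}
Let $\varepsilon\in(0,1)$ and $k\equiv\lceil\log(1/\pi)/(2\varepsilon^3)\rceil$. For every game, network and $\delta$, player 1's payoff in every Nash equilibrium is at least
\[
v_\varepsilon(\alpha^*)-\big(\lambda_k(\delta)+\varepsilon\big)\big(v_\varepsilon(\alpha^*)-\underline v(\alpha^*)\big).
\]
\end{Theorem}

Suppose that $\rho(\alpha)=\rho(\alpha^*)$ implies $\alpha=\alpha^*$. By compactness, $v_\varepsilon(\alpha^*)=v(\alpha^*)$ for small $\varepsilon$, and so a patient player 1 secures $(1-\lambda)v(\alpha^*)+\lambda\underline v(\alpha^*)$.

\begin{proof}[Proof of Theorem \ref{T3}:]
For finite $M\subset\N$, let $D(M)\equiv\E_P[\log(P(y_M)/R(y_M))]$ be the relative entropy between the two distributions of $y_M$. Relative entropy is nonnegative and cannot fall when coordinates are added. Together with (\ref{dom}), this shows that $D$ is increasing in $M$ and takes values in $[0,\log(1/\pi)]$. The families
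\[
\F_j\equiv\{M:D(M)\geq2j\varepsilon^3\},\qquad j=1,\dots,k,
\]
are therefore increasing. Take a pair $(t,N)$ that is pivotal for none of them. The interval $(D(N),D(N\cup\{t\})]$ contains no multiple of $2\varepsilon^3$, so its length is less than $2\varepsilon^3$.

Let $\alpha(y_N)\equiv R(a_t\in\cdot\mid y_N)$. Given $y_N$, the signal $y_t$ has distribution $\rho(\alpha^*)$ under $P$ and $\rho(\alpha(y_N))$ under $R$. Let $\mathrm{KL}$ denote relative entropy. The chain rule and Pinsker's inequality $\mathrm{KL}(p\,|\,p')\geq2\|p-p'\|^2$ give
\[
2\varepsilon^3>D(N\cup\{t\})-D(N)
=\E_P\big[\mathrm{KL}\big(\rho(\alpha^*)\,\big|\,\rho(\alpha(y_N))\big)\big]
\geq2\,\E_P\big[\|\rho(\alpha(y_N))-\rho(\alpha^*)\|^2\big].
\]
By Markov's inequality, this distance exceeds $\varepsilon$ with $P$-probability at most $\varepsilon$. The pair $(\tau,N_\tau)$ is pivotal for some $\F_j$ with probability at most $\lambda_k(\delta)$. So if player 1 always plays $\alpha^*$, then $u_1(\alpha^*,b_\tau)\geq v_\varepsilon(\alpha^*)$ except with probability at most $\lambda_k(\delta)+\varepsilon$. His payoff from this strategy is $\E_P[u_1(\alpha^*,b_\tau)]$, since $a_t$ and $b_t$ are independent under $P$.
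\end{proof}

The number $k$ in Theorem \ref{T3} does not depend on the game. Among bounds that are uniform in this sense, the constant $\lambda$ is exact.

\begin{Theorem}\label{T4}
For every $k,n\geq1$, there exist a finite game with perfect monitoring and an action $\alpha^*$, with $\underline v(\alpha^*)=0$ and $v_\varepsilon(\alpha^*)=1$ for all $\varepsilon<1/6$, that have the following property. If $\alpha^*$ is the only commitment type and $\pi\leq2^{-k}$, then for every network and $\delta$, there exists a Nash equilibrium in which player 1's payoff is at most $1-\lambda_k(\delta)+\delta^n$.
\end{Theorem}

Since $n$ is arbitrary, the two theorems give the counterpart of Corollary \ref{C1}. Restrict attention to games with $u_1\in[0,1]$, and fix a network. Then $\lambda_1(\delta)\to0$ \textit{if and only if}, for all $\pi$ and $\varepsilon$, there is a single threshold for $\delta$ above which player 1 obtains at least $v_\varepsilon(\alpha^*)-2\varepsilon$ in every equilibrium of every game.

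The proof of Theorem \ref{T4} is in Appendix \ref{B2}. Given an increasing family, player 1 may hide a parity check in his actions on each member of the family. A pivotal consumer sees no complete check, so she learns nothing about his type. But there is a check of which she lacks only today's action. She therefore forecasts that action differently from $\alpha^*$, whatever player 1 has done.

\section{Extensions}

\subsection{Observational Learning}

Consumers often know more than their samples. They may, for example, see their predecessors' choices. No such information can undo the bound for pure actions.

\begin{Proposition}\label{P1}
Theorem \ref{T1} and Corollary \ref{C2} remain true if each player $2_t$ also observes an arbitrary function $\xi_t$ of $(a_s,b_s,y_s)_{s<t}$. They also remain true if $y_t$ is drawn from $\rho(a_t,b_t)$, provided that Assumption \ref{A1} is replaced by the existence of one function $f$ that satisfies (\ref{score}) for every $b$.
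\end{Proposition}

The proof is at the end of Appendix \ref{AppA}. In Pei (2020), consumers see their predecessors' choices and a bounded sample of the seller's actions, and reputation effects fail for small $\pi$. By Proposition \ref{P1}, such a failure requires $\kappa>0$. By Proposition \ref{P3} below, uniformly drawn samples rule it out as soon as their size diverges, however slowly.

\subsection{A Fixed Game for Mixed Actions}

On deterministic networks, the constant $\lambda$ is attained in a single game, and it is one in which mixing is valuable. Player 1 guards one of two sites, $\sigma_t\in\{0,1\}$. He also chooses a payoff-irrelevant label $m_t\in\{0,1\}^{\N}$, which one can read as the digits of a real number. The signal is $(\sigma_t,m_t)$. Player 2 either stays out and gets $0$, or attacks a site and gets $1$ if it is unguarded and $-2$ otherwise. Player 1 gets $1$ if she stays out and $0$ if she attacks.

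The only commitment type chooses the site and all bits of the label by independent fair coins. His commitment payoff is $1$, whereas that of every pure action is $0$.

\begin{Proposition}\label{P2}
Suppose that the network is deterministic, $S_1,\dots,S_k$ are antichains, and $\pi\leq2^{-k}$. For every $\delta$, this game has a Nash equilibrium in which player 1's payoff is $1-\Pr(\tau\in S_1\cup\dots\cup S_k)$.
\end{Proposition}

The proof is in Appendix \ref{B3}. The properties of relative entropy used for Theorem \ref{T3} hold on Borel spaces, so that theorem applies to this game as well. Hence, on every deterministic network, the limit inferior as $\delta\to1$ of player 1's lowest equilibrium payoff converges to $1-\lambda$ as $\pi\to0$.

\section{Discussions}

\subsection{Computing the Indices}

For a set $\Gamma$ of positive integers, let $r_\Gamma(m)$ be the largest size of a subset of $\{0,\dots,m-1\}$ in which no two elements differ by a member of $\Gamma$.

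\begin{Proposition}\label{P3}
\begin{enumerate}
\item Suppose $N_t=\{s<t:t-s\in\Gamma\}$. Then $\kappa=0$ if $\inf_mr_\Gamma(m)/m=0$, and $\kappa=1$ otherwise.
\item On every network, $\kappa\geq\lim_{K\to\infty}\limsup_{\delta\to1}\Pr(|N_\tau|\leq K)$. Equality holds if each $N_t$ is uniformly distributed given its size.
\item If each past date belongs to $N_t$ independently with a fixed probability $p>0$, then $\lambda_1(\delta)\leq(1-\delta)/p$, so $\lambda=0$.
\end{enumerate}
\end{Proposition}

The proof is in Appendix \ref{AppC}. Statement 1 yields the examples in the introduction. When $\Gamma$ is the set of odd numbers, the even dates are independent and $\kappa=1$. When $\Gamma$ is the set of positive squares, the theorem of Furstenberg (1977) and S\'ark\"ozy (1978) says that $r_\Gamma(m)/m\to0$, so $\kappa=0$.

Both networks have expanding observations in the sense of Acemoglu, Dahleh, Lobel and Ozdaglar (2011), since each consumer sees her immediate predecessor. So the condition for social learning does not suffice for reputation effects. The difference is that a seller, unlike a fixed state, can adapt to the network.

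\subsection{When More Information Hurts}

Enlarging the samples can only lower $\kappa$. This is not true of $\lambda$. Suppose that each consumer observes all earlier dates with the same parity as her own. An antichain then has at most two elements, so $\lambda=0$.

Now let each consumer at an odd date $t$ also observe date $t-1$. For odd dates $s<t$, we have $s-1\in N_s\setminus N_t$. The odd dates thus become an antichain, and $\lambda\geq1/2$, while $\kappa$ remains $0$. In the game of Proposition \ref{P2}, giving half of the consumers one more observation destroys half of a patient player's guaranteed payoff. Each of them now has evidence that the later ones cannot check.

\section{Conclusion}

Whether a patient player is sure to gain from a reputation depends on how his opponents' observations overlap. For pure actions, the best guarantee valid in all games loses exactly the share $\kappa$, regardless of the noise. For mixed actions, the best uniform guarantee loses exactly the share $\lambda$. One question remains open. If a finite game is held fixed while $\delta\to1$, the worst loss for mixed actions lies between $\kappa$ and $\lambda$, and I do not know its value on networks where the two differ.

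\appendix

\section{Proof of the Blind-Set Lemma}\label{AppA}

I first bound how far conditioning can shift the means of noise terms.

\begin{Lemma}\label{LA}
Let $(\mathcal G_s)$ be a filtration. Suppose that $e_s$ is $\mathcal G_{s+1}$-measurable and that, conditional on $\mathcal G_s$, it has mean zero and lies in an interval of length $\ell$. Let $X\in[0,1]$ be any random variable with mean $\mu>0$. Then for every finite $N\subset\N$,
\[
\Big(\sum_{s\in N}\big(\E[Xe_s]\big)^2\Big)^{1/2}\leq\mu\ell\sqrt{\tfrac12\log(1/\mu)}.
\]
\end{Lemma}

\begin{proof}
Take a unit vector $(w_s)_{s\in N}$ and let $Z\equiv\sum_{s\in N}w_se_s$. By Hoeffding's (1963) lemma, a mean-zero variable $U$ confined to an interval of length $\ell$ satisfies $\E[e^{rU}]\leq e^{r^2\ell^2/8}$ for all real $r$. Applying this conditionally, one date at a time, gives $\E[e^{rZ}]\leq e^{r^2\ell^2/8}$. Jensen's inequality under the probability measure with density $X/\mu$ gives, for $r>0$,
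\[
\exp\big(r\,\E[XZ]/\mu\big)\leq\E[Xe^{rZ}]/\mu\leq e^{r^2\ell^2/8}/\mu.
\]
So $\E[XZ]/\mu\leq r\ell^2/8+\log(1/\mu)/r$. The infimum of the right-hand side over $r$ is $\ell\sqrt{\log(1/\mu)/2}$. Maximizing over $w$ proves the lemma.
\end{proof}

\paragraph{Step 1: The random set.} Let $z_s\equiv\mathbf 1\{a_s\neq a^*\}$. Draw two independent plays from $R$, and mark the variables of the second with primes. Independently of these plays and across dates, keep each date with probability
\[
q\equiv1-e^{-\theta/(2\ell^2)}\geq\frac{\theta}{\theta+2\ell^2},
\]
where the inequality uses $1-e^{-u}\geq u/(1+u)$. Let $S$ be the set of kept dates $s$ with $z_s=z_s'=1$. This definition does not involve $t$ or $N$.

\paragraph{Step 2: Shirking that looks like commitment.} Fix $(t,N)$ with $d\equiv d(t,N)>0$, since there is nothing to prove when $d=0$. Let $C$ be the set of realizations $h$ of $y_N$ with $P(h)>0$ and $R(a_t\neq a^*\mid h)\geq\eta$. Then $P(C)=d$. By (\ref{dom}), every $h\in C$ satisfies $R(h,a_t\neq a^*)\geq\pi\eta P(h)$. Define a function $X$ of the play by
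\[
X\equiv\frac{\pi\eta\,P(h)}{R(h,a_t\neq a^*)}\quad\text{if }y_N=h\in C\text{ and }a_t\neq a^*,
\]
and $X\equiv0$ otherwise. Then $0\leq X\leq z_t$, and for every function $\phi$,
\begin{equation}\label{transfer}
\E_R[X\phi(y_N)]=\pi\eta\,\E_P[\mathbf 1_C\,\phi(y_N)].
\end{equation}
In particular, $\mu\equiv\E_R[X]=\pi\eta d\leq d$.

\paragraph{Step 3: Unnoticed shirking is diffuse.} Let $e_s\equiv f(y_s)-\bar f(a_s)$. By (\ref{score}), $z_s\leq\bar f(a_s)=f(y_s)-e_s$. So for $s\in N$, equation (\ref{transfer}) gives
\[
0\leq\E_R[Xz_s]\leq\pi\eta\,\E_P[\mathbf 1_Cf(y_s)]-\E_R[Xe_s].
\]
Let $\mathcal G_s$ be generated by everything that happens before $y_s$ is drawn. The sequence $(e_s)$ satisfies the hypothesis of Lemma \ref{LA} under both $R$ and $P$, and $e_s=f(y_s)$ under $P$. Apply that lemma to $\mathbf 1_C$ under $P$ and to $X$ under $R$. The triangle inequality in $\mathbb R^N$ gives
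\[
\Big(\sum_{s\in N}\big(\E_R[Xz_s]\big)^2\Big)^{1/2}
\leq\pi\eta d\,\ell\sqrt{\tfrac12\log(1/d)}+\mu\ell\sqrt{\tfrac12\log(1/\mu)}.
\]
Since $\pi\eta d=\mu\leq d$, it follows that
\begin{equation}\label{diffuse}
\sum_{s\in N}\big(\E_R[Xz_s]\big)^2\leq2\ell^2\mu^2\log(1/\mu).
\end{equation}

\paragraph{Step 4: Two copies and thinning.} Let $W\equiv\sum_{s\in N}z_sz_s'$. The two plays are independent, so $\E[XX']=\mu^2$, and $\E[XX'W]$ equals the left-hand side of (\ref{diffuse}). Since $t\notin N$ and $z_tz_t'\geq XX'$,
\[
\Pr(t\in S,\ N\cap S=\emptyset)=q\,\E\big[z_tz_t'(1-q)^W\big]\geq q\,\E\big[XX'(1-q)^W\big].
\]
By Jensen's inequality under the density $XX'/\mu^2$, and then by (\ref{diffuse}), the last expression is at least
\[
q\mu^2(1-q)^{\E[XX'W]/\mu^2}\geq q\mu^2(1-q)^{2\ell^2\log(1/\mu)}=q\mu^{2+\theta}.
\]
This proves the blind-set lemma.\qed

\begin{proof}[Proof of Corollary \ref{C2}:]
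Write $\kappa_1$ for $\kappa_1(\delta)$, and let $\bar\mu\equiv\pi\eta\,\E[d(\tau,N_\tau)]$. By (\ref{mimic}), it suffices to show that $\bar\mu^2\leq e\kappa_1(1+\ell^2\log(1/\kappa_1))$. Note that $\kappa_1\geq1-\delta>0$. The claim is immediate if $\bar\mu^2\leq\kappa_1$.

Otherwise $\kappa_1<1$. Let $\theta\equiv2/\log(1/\kappa_1)$, so that $\bar\mu^\theta\geq\kappa_1^{\theta/2}=1/e$. Averaging the blind-set lemma over $(\tau,N_\tau)$ and using Jensen's inequality gives $\bar\mu^{2+\theta}\leq(1+2\ell^2/\theta)\kappa_1$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}:]
Replace $y_N$ by $(y_N,\xi_t)$ in the definitions of $d$, $C$ and $X$, and let $e_s$ be $f(y_s)$ minus its mean under $\rho(a_s,b_s)$. The argument above used four facts: $N_t$ is independent of $a_t$ and the past; $R\geq\pi P$; $(e_s)$ satisfies the hypothesis of Lemma \ref{LA} under $R$ and $P$, with $e_s=f(y_s)$ under $P$; and $z_s\leq f(y_s)-e_s$. All four still hold. So the blind-set lemma holds, and Theorem \ref{T1} and Corollary \ref{C2} follow from it as before.
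\end{proof}

\section{Proofs of Theorems 2 and 4 and Proposition 2}

\subsection{Proof of Theorem \ref{T2}}\label{B1}

Let $g\equiv6k/\varepsilon$ and $x\equiv1-\varepsilon/(4g)$. Fix an equilibrium. Let $Q$ be the distribution of play conditional on the strategic type, and let $V$ be his payoff. On the path, a consumer plays $T$ only if she assigns probability at most $1-x$ to $L$. So $R(a_t=L,b_t=T)\leq1-x$ for every $t$. Since $Q\leq2R$,
\begin{equation}\label{V}
V\leq Q(b_\tau=T)+g\,Q(a_\tau=L,b_\tau=T)\leq Q(b_\tau=T)+\varepsilon/2<2.
\end{equation}

Fix $S\subset\N$, and consider a deviation in which player 1 privately simulates the equilibrium. At date $t$, he draws $\tilde a_t$ from his equilibrium strategy at the simulated history. He draws a simulated sample $\tilde N_t$, and draws $\tilde b_t$ from player $2_t$'s strategy at $(\tilde N_t,\tilde y_{\tilde N_t})$. If $t\notin S$, he plays $\tilde a_t$ and sets $\tilde y_t=y_t$. If $t\in S$, he plays $L$ and privately draws $\tilde y_t$ from $\rho(\tilde a_t)$.

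The simulated play has distribution $Q$, and the real and simulated signals agree outside $S$. So the event $\{b_t=T,\ N_t\cap S=\emptyset\}$ has the same probability under the deviation as under $Q$. Player 1 earns $1+g$ on this event when $t\in S$, and he never earns less than $-1$. Since the deviation is unprofitable and $V<2$,
\[
Q\big(b_\tau=T\text{ and }(\tau,N_\tau)\text{ is blind to }S\big)\leq\frac3{1+g}\leq\frac\varepsilon{2k}.
\]
Applying this to arbitrary sets $S_1,\dots,S_k$ gives
\[
Q(b_\tau=T)\leq1-\Pr\big((\tau,N_\tau)\text{ is blind to some }S_i\big)+\varepsilon/2.
\]
Optimizing over the sets and using (\ref{V}) gives $V\leq1-\kappa_k(\delta)+\varepsilon$.\qed

\subsection{Proof of Theorem \ref{T4}}\label{B2}

\paragraph{The game.} Let $\mathcal M$ be the collection of nonempty subsets of $\{0,\dots,n-1\}$. An action of player 1 specifies a bit $a(i,M)$ for each \textit{block} $i\in\{1,\dots,k\}$ and each $M\in\mathcal M$. The signal equals the action, and $\alpha^*$ is uniform.

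In each block, player 2 either abstains or bets on the value of one bit of that block. Abstaining pays $0$. A \textit{small bet} wins $1$ or loses $2$, and a \textit{large bet} wins $2$ or loses $6$. Her payoff is the sum over blocks. If her best chance of winning in a block is $p$, the two bets are worth $3p-2$ and $8p-6$. So she abstains if $p<2/3$, bets small if $2/3<p<4/5$, and bets large if $p>4/5$.

Player 1 gets $0$ if she places at least one small bet, and $1$ otherwise. Thus $\underline v(\alpha^*)=0$. If $\|\alpha-\alpha^*\|<1/6$, then $p<2/3$ in every block, so $v_\varepsilon(\alpha^*)=1$ for $\varepsilon<1/6$.

\paragraph{Player 1's strategy.} Choose increasing families $\F_1,\dots,\F_k$ to maximize
\begin{equation}\label{piv}
\Pr\big(\tau<n\text{ and }(\tau,N_\tau)\text{ is pivotal for some }\F_i\big).
\end{equation}
This probability takes finitely many values, and its maximum is at least $\lambda_k(\delta)-\delta^n$. No pair is pivotal for a family that contains $\emptyset$, so I can assume that no $\F_i$ does.

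Define a distribution over action sequences as follows. Blocks are independent, and each is \textit{coded} with probability $1/2$. In an uncoded block, all bits at all dates are independent and fair. In a coded block $i$, the bits are drawn in the same way but conditional on the checks
\[
\sum_{s\in M}a_s(i,M)\equiv0\pmod 2\qquad\text{for every }M\in\mathcal M\cap\F_i.
\]
Different checks involve disjoint sets of bits. With probability $2^{-k}\geq\pi$, no block is coded and the actions are i.i.d.\ from $\alpha^*$. So this distribution is a mixture of the commitment type's, with weight $\pi$, and some other distribution. The strategic type draws an action sequence from the latter at date $0$ and follows it.

\paragraph{Player 2's best replies.} Every sequence of sampled actions has positive probability, so Bayes rule always applies. If $t\geq n$, the current bits are fair and independent of the past, and player $2_t$ abstains.

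Let $t<n$, let $N$ be her sample, and fix a block $i$. Conditional on her observations and on the block being coded, the bit $a_t(i,M)$ is determined if $M\in\F_i$ and $t\in M\subset N\cup\{t\}$, and is fair otherwise. There are three cases.
\begin{enumerate}
\item Suppose $N\cup\{t\}\notin\F_i$. Since $\F_i$ is increasing, no bit is determined. She abstains.
\item Suppose $(t,N)$ is pivotal for $\F_i$. No member of $\F_i$ is contained in $N$, so her observations have the same distribution whether or not the block is coded. She believes that it is coded with probability $1/2$, in which case the bit for $M=N\cup\{t\}$ is determined. So $p=3/4$, and she bets small.
\item Suppose $N\in\F_i$. She sees $j\geq1$ complete checks. If one of them fails, the block is uncoded and she abstains. Otherwise it is coded with probability $2^j/(2^j+1)\geq2/3$, in which case the bit for $M=N\cup\{t\}$ is determined. So $p\geq5/6$, and she bets large.
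\end{enumerate}

Whether she places a small bet therefore depends only on $(t,N)$. Every strategy of player 1 yields one minus (\ref{piv}), so his strategy is optimal and his payoff is at most $1-\lambda_k(\delta)+\delta^n$.\qed

\subsection{Proof of Proposition \ref{P2}}\label{B3}

Subsets of antichains are antichains, so I can take the sets $S_i$ to be disjoint. Let $I$ be a uniformly random subset of $\{1,\dots,k\}$, and let all label bits $m_s(t)$, for $s,t\in\N$, be independent and fair. Set
\[
\sigma_t\equiv\sum_{s\in N_t}m_s(t)\pmod2\qquad\text{if }t\in S_i\text{ for some }i\in I,
\]
and draw all other sites by independent fair coins. On the event $I=\emptyset$, which has probability $2^{-k}\geq\pi$, this is the commitment type's behavior. As in Appendix \ref{B2}, some strategy of the strategic type makes this the distribution of actions averaged over types.

If $t$ belongs to no $S_i$, then $\sigma_t$ is fair and independent of the past. An attack is worth $-1/2$, and player $2_t$ stays out.

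Now let $t\in S_i$. For every $s\in N_t\cap S_i$, the antichain property gives a date $r(s)\in N_s\setminus N_t$. Player $2_t$ does not observe the bit $m_{r(s)}(s)$, and it affects no site other than $\sigma_s$. So, whether or not $i\in I$, the sites $\sigma_s$ with $s\in N_t\cap S_i$ are independent fair bits, independent of everything else that she observes. Her other observations do not depend on whether $i\in I$. She therefore assigns probability $1/2$ to $i\in I$, and probability $3/4$ to $\sigma_t\equiv\sum_{s\in N_t}m_s(t)\pmod 2$. Attacking the other site is worth $1/4$ and is optimal.

Let the short-run players act in this way after every observation. They attack exactly at the dates in $S_1\cup\dots\cup S_k$, whatever player 1 does. So all his strategies are optimal and yield the stated payoff.\qed

\section{Proof of Proposition 3}\label{AppC}

\paragraph{Statement 1.} An independent set has at most $r_\Gamma(m)$ elements among any $m$ consecutive dates. Hence
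\[
\kappa_1(\delta)\leq\frac{(1-\delta)\,r_\Gamma(m)}{1-\delta^m},
\]
and the right-hand side converges to $r_\Gamma(m)/m$ as $\delta\to1$. So $\kappa=0$ if $\inf_mr_\Gamma(m)/m=0$.

Suppose instead that this infimum is $\gamma>0$. Fix $n$ and $m\geq2n/\gamma$, and take $U\subset\{0,\dots,m-1\}$ with $|U|\geq\gamma m$ and with no difference in $\Gamma$. Let $J$ be uniform on $\{0,\dots,m-1\}$. The set $\{t\in\N:t+J\in U\}$ is independent, and it contains each $t<n$ with probability at least $(\gamma m-n)/m\geq\gamma/2$. Drawing $k$ such sets independently shows that
\[
\kappa_k(\delta)\geq(1-\delta^n)\big(1-(1-\gamma/2)^k\big).
\]
Letting $n\to\infty$ and then $k\to\infty$ gives $\kappa=1$.

\paragraph{Statement 2.} Draw $S_1,\dots,S_k$ by putting each date in each set independently with probability $1/2$. A pair with $|N|\leq K$ is blind to some $S_i$ with probability at least $1-(1-2^{-K-1})^k$. So $\kappa_k(\delta)$ is at least this number times $\Pr(|N_\tau|\leq K)$. Taking limits in $\delta$, $k$ and $K$, in this order, gives the inequality.

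Now suppose that samples are uniform given their size. Fix $S$ and $n$. If $t\in S$, $t<n$, and $S$ has $j$ elements below $t$, then $\Pr(|N_t|>K,\ N_t\cap S=\emptyset)\leq e^{-jK/n}$. Different elements of $S$ have different values of $j$, and $\sum_{j\geq0}e^{-jK/n}\leq1+n/K$. So
\[
\Pr\big(|N_\tau|>K\text{ and }(\tau,N_\tau)\text{ is blind to }S\big)\leq(1-\delta)(1+n/K)+\delta^n.
\]
Taking $n=\lceil\sqrt K/(1-\delta)\rceil$ gives
\[
\limsup_{\delta\to1}\kappa_k(\delta)\leq\limsup_{\delta\to1}\Pr(|N_\tau|\leq K)+k\big(K^{-1/2}+e^{-\sqrt K}\big).
\]
Letting $K\to\infty$ and then $k\to\infty$ gives equality.

\paragraph{Statement 3.} Let $Z\subset\N$ contain each date independently with probability $p$, and let $Z_t\equiv Z\cap\{0,\dots,t-1\}$. Then $Z_t$ has the same distribution as $N_t$. Fix an increasing family $\F$. The sets $Z_t$ are nested, so there is at most one $t$ with $Z_t\notin\F$ and $Z_{t+1}\in\F$. This occurs at $t$ with probability $p\Pr((t,N_t)\text{ is pivotal for }\F)$. Hence
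\[
\sum_t\Pr\big((t,N_t)\text{ is pivotal for }\F\big)\leq1/p.
\]
Every date has weight at most $1-\delta$, so $\lambda_1(\delta)\leq(1-\delta)/p$.\qed

\end{document}
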